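\documentclass[11pt,a4paper]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{Rigid Tensegrities, Realizable Dimension,\\ and the Colin de Verdi\`ere Number $\nu$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oba and Tanigawa proved that the largest dimension $\lambda$ of a super stable tensegrity on a multigraph is $\nu-1$, where $\nu$ is the Colin de Verdi\`ere number. They conjectured that $\lambda$ is also the realizable dimension, the least dimension into which every tensegrity on the multigraph can be folded. We prove this up to a logarithmic factor: on $n$ vertices, the realizable dimension is at most $\lambda+(\lambda+\frac32)\ln\frac{n}{\lambda+1}$. We also prove their conjectured characterization of realizable dimension at most two, which extends their three-dimensional theorem from super stability to global rigidity. Finally, every universally rigid tensegrity is a limit of super stable ones, as conjectured by Chen, Connelly, Gortler, Nixon and Theran.
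\end{abstract}

\section{Introduction}\label{sec:intro}
A tensegrity keeps its shape through the interplay of cables, which cannot be stretched, and struts, which cannot be compressed. The usual certificate of its rigidity is Connelly's super stability~\cite{C82}, and Oba and Tanigawa~\cite{OT} determined which multigraphs carry this certificate in a given dimension. A rigid tensegrity need not be super stable, however. In this paper we ask whether more multigraphs appear when the certificate is replaced by rigidity itself.

We use the model of~\cite{OT}. A {\em tensegrity}, or a {\em realization} of a loopless multigraph $G=(V,E)$, is a triple $(G,\sigma,p)$ with $\sigma:E\to\{+1,-1\}$ and $p:V\to\R^d$. Positive edges are {\em cables}, negative edges are {\em struts}, and a bar is a cable parallel to a strut. The {\em dimension} of the tensegrity is that of the affine span of $p(V)$. For $e=ij$ write $p_e=p(i)-p(j)$. A tensegrity $(G,\sigma,q)$, in any dimension, is a {\em deformation} of $(G,\sigma,p)$ if
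\[
\sigma(e)\|q_e\|^2\le \sigma(e)\|p_e\|^2\qquad (e\in E).
\]
A $d$-dimensional tensegrity is {\em globally rigid} if all its deformations in $\R^d$ are congruent to it, and {\em universally rigid} if all its deformations are. Super stability, recalled in Section~\ref{sec:prelim}, implies universal rigidity.

For connected $G$, the {\em super stability number} $\lambda(G)$ is the largest dimension of a super stable realization. In general it is the maximum over the components. The {\em realizable dimension} $\rd(G)$ is the least $d$ such that every realization of $G$ has a deformation in $\R^d$. Since a $d$-dimensional globally rigid tensegrity has no deformation of smaller dimension, $\rd(G)$ bounds the dimension of all three kinds of rigid realization.

Oba and Tanigawa proved that $\lambda(G)=\nu(G)-1$. Combining this with a theorem of van der Holst~\cite{H02}, they showed that three-dimensional super stable realizations are governed by a list $\cH$ of seven minors: $K_5$, the cube, and five multigraphs obtained from the cube by Y-$\Delta$ operations~\cite[Figure~2]{OT}. They conjectured that
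\begin{equation}\label{eq:conj}
\rd(G)=\lambda(G).
\end{equation}
(Forests with an edge must be excluded. They have $\lambda=0$, while a strut of positive length cannot be folded to a point.) They verified~\eqref{eq:conj} for chordal multigraphs, characterized $\rd(G)\le1$, and posed the characterization of $\rd(G)\le 2$ as a separate conjecture~\cite[Sections~5 and~6]{OT}. For bar-joint frameworks, realizable dimension at most three had been characterized by Belk and Connelly~\cite{Belk,BC}; see also Laurent and Varvitsiotis~\cite{LV}.

Our first result proves the conjecture on $\rd(G)\le2$. The equivalence of (i) and (iv) is Theorem~1.1 of~\cite{OT}.

\begin{theorem}\label{thm:three}
The following are equivalent for a connected multigraph $G$.
\begin{description}
\item[(i)] $G$ has a three-dimensional super stable realization.
\item[(ii)] $G$ has a three-dimensional globally rigid realization.
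\item[(iii)] Some realization of $G$ has no deformation in the plane, that is, $\rd(G)\ge3$.
\item[(iv)] $G$ has a minor in $\cH$.
\end{description}
\end{theorem}

In higher dimensions the known upper bounds on $\rd$ are far from~\eqref{eq:conj}. The treewidth bound of~\cite{BC}, the value of $\nu$ on triangular lattices~\cite{C98} and the grid theorem of Chuzhoy and Tan~\cite{CT} together give $\rd(G)\le\lambda(G)^{9+o(1)}$. The rank bound of Barvinok~\cite{Bar} and Pataki~\cite{Pat} gives $\rd(G)\le\sqrt{2|E|}$. We prove a bound that is linear in $\lambda$.

\begin{theorem}\label{thm:log}
Let $G$ be a multigraph with $n$ vertices, and let $\lambda=\lambda(G)=\nu(G)-1$. Then
\[
\lambda\ \le\ \rd(G)\ \le\ \lambda+\Bigl(\lambda+\frac32\Bigr)\ln\frac{n}{\lambda+1}.
\]
In particular, every globally rigid realization of $G$ has dimension at most the right-hand side.
\end{theorem}

This improves on the grid bound unless $n$ is exponential in a power of $\lambda$. It does not settle~\eqref{eq:conj}, which remains open for $\lambda\ge3$. For universal rigidity we obtain the exact answer in every dimension.

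\begin{theorem}\label{thm:universal}
Every $d$-dimensional universally rigid tensegrity $(G,\sigma,p)$ is a limit of $d$-dimensional super stable tensegrities $(G,\sigma,q)$. A connected multigraph $G$ has a $d$-dimensional universally rigid realization if and only if $d\le\nu(G)-1$.
\end{theorem}

For simple graphs the first assertion is a conjecture of Chen, Connelly, Gortler, Nixon and Theran~\cite[Conjecture~2.2]{CCGNT}, who checked it for three-rung ladders on the line. At generic configurations, universal rigidity was characterized by stresses in~\cite{GT,OTg}.

The paper is organized as follows. Section~\ref{sec:prelim} recalls the definitions and shows how a sequence of stresses can be merged into one. In Section~\ref{sec:universal} we apply this to tensegrities and prove Theorem~\ref{thm:universal}. Section~\ref{sec:log} proves Theorem~\ref{thm:log} by splitting off one coordinate at a time, and Section~\ref{sec:plane} proves Theorem~\ref{thm:three}.

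\section{Super Stability and Facial Reduction}\label{sec:prelim}
We first collect the results of~\cite{OT} that we use. The rest of the section concerns an arbitrary linear space of quadratic forms.

\subsection{Super Stability and the Number $\nu$}
For $\omega:E\to\R$, let $L_{G,\omega}$ be the matrix of the quadratic form $\sum_{e=ij}\omega(e)(w(i)-w(j))^2$ on $\R^V$. A $d$-dimensional tensegrity $(G,\sigma,p)$ in $\R^d$ is {\em super stable} if both of the following hold.
\begin{description}
\item[Stress condition.] There is $\omega$ with $\sigma(e)\omega(e)>0$ for all $e$ such that $L_{G,\omega}$ is positive semidefinite, with kernel spanned by the all-one vector $\mathbf 1$ and the $d$ coordinate vectors of $p$.
\item[Conic condition.] No nonzero quadratic form on $\R^d$ vanishes at all the vectors $p_e$.
\end{description}

Consider the positive semidefinite matrices $A$ indexed by $V$ in which $A[i,j]=0$ if $i\ne j$ are nonadjacent, and $A[i,j]\neq0$ if they are joined by exactly one edge. Such an $A$ has the {\em Strong Arnold Property (SAP)} if no nonzero symmetric $Z$ with $AZ=0$ vanishes on the diagonal and on all edges. The number $\nu(G)$ is the largest nullity of such a matrix with the SAP~\cite{C98,H02}.

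\begin{theorem}[Oba and Tanigawa~\cite{OT}]\label{thm:OT}
The parameter $\lambda$ is minor monotone, and $\nu(G)-1=\lambda(G)\le\rd(G)$ for every multigraph $G$. Moreover, $\lambda(G)\ge3$ if and only if $G$ has a minor in $\cH$.
\end{theorem}

\subsection{Accessible Subspaces}
Let $U$ be a finite-dimensional Euclidean space and $\cS(U)$ the space of symmetric operators on $U$, with the trace inner product. We identify operators with quadratic forms. For a subspace $K\subseteq U$, we regard $\cS(K)$ as the set of operators with range in $K$, and write $A|_K\in\cS(K)$ for the restriction of the form $A$.

Fix a linear subspace $\cM\subseteq\cS(U)$, and put $\ell(K)=\dim\cM|_K$. We use three notions.
\begin{itemize}
\item $K$ is {\em full} if $\cM|_K=\cS(K)$, that is, if no nonzero member of $\cS(K)$ is orthogonal to $\cM$. Fullness passes to subspaces, and it is an open condition on $K$ in its Grassmannian.
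\item $K'\subseteq K$ is {\em exposed in $K$} if it is the kernel, within $K$, of a positive semidefinite member of $\cM|_K$.
\item $K$ is {\em accessible} if there is a chain $U=K_0\supseteq K_1\supseteq\dots\supseteq K_r=K$ in which each term is exposed in the preceding one.
\end{itemize}

Write $X\equiv Y$ if $X-Y$ is orthogonal to $\cM$. For $X\succeq0$, let
\[
P(X)=\{Y\succeq 0: Y\equiv X\},
\]
and let $K(X)$ be the sum of the ranges of the members of $P(X)$. By averaging, some member of $P(X)$ has range exactly $K(X)$. The next lemma is the facial reduction of Borwein and Wolkowicz~\cite{BW}, which Connelly and Gortler~\cite{CG} applied to universal rigidity.

\begin{lemma}\label{lem:facial}
If $K(X)\subsetneq K$, then some nonzero positive semidefinite $A\in\cM|_K$ has $K(X)$ in its kernel. Consequently $K(X)$ is accessible.
\end{lemma}
\begin{proof}
The affine space $\{Y\in\cS(K):Y\equiv X\}$ contains $P(X)$ and contains no operator that is positive definite on $K$. By the separation theorem there is a nonzero $A\in\cS(K)$ with $A\succeq0$ and $\langle A,Y\rangle\le0$ on this affine space. Then $A$ is orthogonal to $\cS(K)\cap\cM^\perp$, which means $A\in\cM|_K$. For $Y\in P(X)$ we get $\langle A,Y\rangle=0$, and so $AY=0$. The last assertion follows by starting from $K=U$ and repeatedly replacing $K$ with the kernel of $A$.
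\end{proof}

\subsection{Merging a Chain}
We next show that a chain ending in a full subspace can be replaced by a single step, at the cost of a small perturbation. The tool is the transversality argument behind the minor monotonicity of $\nu$~\cite{C98}, in the following form.

\begin{lemma}\label{lem:ift}
Let $\Phi(\eps,y)\in\cS(K)$ be smooth near $(0,y_0)\in\R\times\R^N$, with $\Phi(0,y)$ linear in $y$. Suppose that $\Phi(0,y_0)$ is positive semidefinite with kernel $T$, and that $y\mapsto\Phi(0,y)|_T$ maps onto $\cS(T)$. Then there is a smooth curve $y(\eps)$ with $y(0)=y_0$ such that, for small $\eps$, the form $\Phi(\eps,y(\eps))$ is positive semidefinite and its kernel has dimension $\dim T$. This kernel tends to $T$ as $\eps\to0$.
\end{lemma}
\begin{proof}
Write $\Phi$ in blocks with respect to $T\oplus T^\perp$. The block $\Phi_{22}$ is positive definite near $(0,y_0)$, so the Schur complement $\Psi=\Phi_{11}-\Phi_{12}\Phi_{22}^{-1}\Phi_{21}$ is smooth there. At $(0,y_0)$ both $\Phi_{11}$ and $\Phi_{12}$ vanish. Hence $\Psi(0,y_0)=0$, and $\partial_y\Psi(0,y_0)=\partial_y\Phi_{11}(0,y_0)$ is surjective. The implicit function theorem gives a curve on which $\Psi=0$. Along it, $\Phi$ is positive semidefinite with kernel $\{v-\Phi_{22}^{-1}\Phi_{21}v:v\in T\}$.
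\end{proof}

\begin{proposition}\label{prop:merge}
If $T$ is accessible and full, then it is a limit of full subspaces of the same dimension that are exposed in $U$.
\end{proposition}
\begin{proof}
Let $U=K_0\supseteq\dots\supseteq K_r=T$ be a chain, and let $\mathcal O$ be an open neighborhood of $T$ consisting of full subspaces. We show by downward induction on $i$ that some member of $\mathcal O$ is exposed in $K_i$. For $i=r$, the zero form exposes $T$.

Suppose that $B_0\in\cM$ exposes $T'\in\mathcal O$ in $K_i$, and that $A\in\cM$ exposes $K_i$ in $K_{i-1}$. Write forms on $K_{i-1}$ in blocks with respect to $K_i$ and its orthogonal complement in $K_{i-1}$. The only nonzero block of $A$ is $A_{22}$, which is positive definite. For $B\in\cM$, the Schur complement of $(A+\eps B)|_{K_{i-1}}$ on $K_i$ equals $\eps\Phi(\eps,B)$, where
\[
\Phi(\eps,B)=B_{11}-\eps B_{12}(A_{22}+\eps B_{22})^{-1}B_{21}.
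\]
Since $T'$ is full, Lemma~\ref{lem:ift} applies at $(0,B_0)$. It gives a curve $B=B(\eps)$ along which $\Phi\succeq0$, with kernels $T_\eps\to T'$. For small $\eps>0$, the form $A+\eps B$ is then positive semidefinite on $K_{i-1}$, with kernel
\[
\{v-\eps(A_{22}+\eps B_{22})^{-1}B_{21}v: v\in T_\eps\}.
\]
This kernel tends to $T'$, so it lies in $\mathcal O$ for small $\eps$.
\end{proof}

\section{Approximating Universally Rigid Tensegrities}\label{sec:universal}
We now choose $\cM$ so that it records both the edge lengths and the signs. This proves Theorem~\ref{thm:universal} and sets up the two later sections.

\subsection{From Subspaces to Super Stable Tensegrities}
Let $G=(V,E)$ be connected, with a sign function $\sigma$. Let $W\subseteq\R^V$ be the orthogonal complement of $\mathbf 1$, and for $e=ij$ put $u_e(w)=w(i)-w(j)$. By connectivity, the linear forms $u_e$ span the dual of every subspace of $W$. From now on
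\[
U=W\oplus\R^E,\qquad \cM=\operatorname{span}\{M_e:e\in E\},\qquad M_e(w,z)=u_e(w)^2+\sigma(e)z(e)^2 .
\]
For $K\subseteq W$, the space $\cM|_K$ is spanned by the squares of the forms $u_e|_K$.

We translate every configuration $p$ so that its coordinate vectors $w_1,\dots,w_d$ lie in $W$. Put $X_p=\sum_k w_kw_k^\top\in\cS(W)$, so that $\langle M_e,X_p\rangle=\|p_e\|^2$. Call a tensegrity {\em tight} if all its deformations have the same edge lengths as it does.

\begin{lemma}\label{lem:tight}
If $(G,\sigma,p)$ is tight, then $K(X_p)\subseteq W$.
\end{lemma}
\begin{proof}
Let $Y\in P(X_p)$ and write $Y|_W=X_q$. Let $y_e\ge0$ be the diagonal entry of $Y$ indexed by $e$. Then $\|q_e\|^2+\sigma(e)y_e=\|p_e\|^2$, so $(G,\sigma,q)$ is a deformation. Tightness gives $y_e=0$ for all $e$. As $Y\succeq0$, its range lies in $W$.
\end{proof}

\begin{lemma}\label{lem:realize}
Let $T\subseteq W$ be accessible and full, and let the coordinate vectors of $p$ form a basis of $T$. Then $(G,\sigma,p)$ is a limit of super stable tensegrities $(G,\sigma,q)$ of dimension $\dim T$. In particular, $\dim T\le\lambda(G)$.
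\end{lemma}
\begin{proof}
By Proposition~\ref{prop:merge} there is a positive semidefinite form
\[
\sum_e\omega(e)M_e=L_{G,\omega}|_W\oplus\diag\bigl(\sigma(e)\omega(e)\bigr)
\]
whose kernel $T'$ is full and as close to $T$ as we wish. The unit vectors of $\R^E$ are orthogonal to $T$, so none of them lies in $T'$ once $T'$ is close enough. Hence $\sigma(e)\omega(e)>0$ for all $e$, and $T'\subseteq W$. Thus $L_{G,\omega}\succeq0$ has kernel $T'\oplus\R\mathbf 1$.

Project the coordinate vectors of $p$ orthogonally onto $T'$. The projections form a basis of $T'$ and define a configuration $q$ close to $p$. The weights $\omega$ give the stress condition for $(G,\sigma,q)$, and the fullness of $T'$ is the conic condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $(G,\sigma,p)$ be $d$-dimensional and universally rigid. Then $G$ is connected, since otherwise one component could be translated in a new direction. The tensegrity is tight, so by Lemma~\ref{lem:tight} every member of $P(X_p)$ is $X_q$ for a deformation $q$. Universal rigidity gives $P(X_p)=\{X_p\}$. Therefore $T=K(X_p)$ is the span of the coordinate vectors of $p$, and it is accessible by Lemma~\ref{lem:facial}. It is also full: a nonzero $Z\in\cS(T)$ orthogonal to $\cM$ would give $X_p+\eps Z\in P(X_p)$ for small $\eps$. Lemma~\ref{lem:realize} now proves the first assertion, and shows that $d\le\lambda(G)=\nu(G)-1$.

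Conversely, apply this argument to a super stable realization of dimension $\lambda(G)$. We obtain an accessible full subspace $T\subseteq W$ of that dimension. If $T\ne0$, choose $e$ with $u_e|_T\ne0$. Then $T\cap\ker u_e$ is exposed in $T$, is full, and has dimension one less. Repeating this and using Lemma~\ref{lem:realize}, we get super stable realizations in all dimensions $d\le\lambda(G)$.
\end{proof}

\subsection{Reduction to Tight Tensegrities}
To bound the realizable dimension it is enough to fold tight tensegrities.

\begin{lemma}\label{lem:reduce}
Let $G$ be a multigraph and $d\ge1$. Suppose that every tight realization of every connected induced subgraph of $G$ has a deformation in $\R^d$. Then $\rd(G)\le d$.
\end{lemma}
\begin{proof}
Take a realization $(G,\sigma,p)$, and suppose first that the cables form a connected spanning subgraph. The deformations in $\R^{|V|}$ with centroid at the origin form a compact set. Choose one, $q$, that minimizes $\sum_e\sigma(e)\|q_e\|^2$. Every deformation of $q$ is a deformation of $p$, and it does not increase any term of this sum. Hence $q$ is tight, and it has a deformation in $\R^d$.

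In general, apply this to the subgraph induced by each component of the graph of cables. All edges between different components are struts, so it remains to translate the folded pieces far apart in $\R^d$.
\end{proof}

\section{Bounding the Realizable Dimension}\label{sec:log}
The proof of Theorem~\ref{thm:log} compares two estimates for $\ell(K)$, the number of independent edge constraints on $K$. In Subsection~\ref{subsec:count} we show that $\ell(K)\le(\lambda+1)\dim K$ for accessible $K\subseteq W$. In Subsection~\ref{subsec:split} we show that one well-chosen coordinate uses up more constraints than there are dimensions left. Together these make $\ell$ decay geometrically, much as in Irani's analysis of first-fit coloring~\cite{Irani}. In both subsections, $G$ is connected and $\sigma$ is fixed.

\subsection{Counting Constraints}\label{subsec:count}
We use Hall's Delta Theorem.

\begin{theorem}[Hall~\cite{Hall}]\label{thm:hall}
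The minimum degree of a simple graph $\Gamma$ is at most $\nu(\Gamma)$.
\end{theorem}

The space $\cM|_K$ is usually not the space of matrices supported on a graph. We reach such a space by a Gr\"obner degeneration.

\begin{lemma}\label{lem:count}
Let $t\ge\lambda(G)$ be an integer, and let $K\subseteq W$ be accessible, of dimension $m\ge t$. Then
\[
\ell(K)\le(t+1)\Bigl(m-\frac t2\Bigr).
\]
\end{lemma}
\begin{proof}
We may assume $m\ge1$. Take $m$ of the forms $u_e$ as coordinates on $K$. Then $\cM|_K$ becomes a space $\cN$ of symmetric $m\times m$ matrices that contains all diagonal matrices. Give each position $(i,j)$ with $i\le j$ the weight $2^i+2^j$. These weights are distinct. The {\em leading position} of a nonzero matrix is its nonzero position of least weight.

By Gaussian elimination, $\cN$ has a basis $B_1,\dots,B_{\ell(K)}$ with distinct leading positions. Every leading position of a member of $\cN$ is among them, and in particular every diagonal position is. Let $\Gamma$ be the simple graph on $\{1,\dots,m\}$ whose edges are the other $\ell(K)-m$ leading positions.

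We claim that $\nu(\Gamma)\le t$. Let $\alpha_k$ be the weight of the leading position of $B_k$, and put
\[
D_\eps=\diag\bigl(\eps^{2^1},\dots,\eps^{2^m}\bigr),\qquad B_k(\eps)=\eps^{-\alpha_k}D_\eps B_kD_\eps .
\]
Each $B_k(\eps)$ is polynomial in $\eps$. The matrices $B_k(0)$ span the space $\cN_0$ of symmetric matrices supported on the diagonal and the edges of $\Gamma$. Take $A\in\cN_0$ attaining $\nu(\Gamma)$. Its SAP says precisely that $\ker A$ is full with respect to $\cN_0$.

We can therefore apply Lemma~\ref{lem:ift} to $\Phi(\eps,y)=\sum_ky_kB_k(\eps)$. For small $\eps>0$ it gives $B\in\cN$ such that $D_\eps BD_\eps$ is positive semidefinite, with a kernel $T_\eps$ of dimension $\nu(\Gamma)$ close to $\ker A$. By continuity, the restrictions of the $B_k(\eps)$ span $\cS(T_\eps)$. Hence $\ker B=D_\eps T_\eps$ is exposed in $K$ and is full with respect to $\cM$. Lemma~\ref{lem:realize} gives $\nu(\Gamma)\le\lambda(G)\le t$, as claimed.

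By minor monotonicity and Theorem~\ref{thm:hall}, every nonempty subgraph of $\Gamma$ has a vertex of degree at most $t$. Deleting such vertices one at a time gives
\[
\ell(K)-m=|E(\Gamma)|\le\sum_{i=1}^m\min\{i-1,t\}=tm-\binom{t+1}{2}.\qedhere
\]
\end{proof}

\subsection{Splitting Off One Coordinate}\label{subsec:split}
The next lemma is in the spirit of the rank reduction of Barvinok~\cite{Bar} and Pataki~\cite{Pat}, and iterating it recovers their bound. Here we take an extreme choice of a single coordinate rather than of the whole matrix.

\begin{lemma}\label{lem:split}
Let $X\succeq0$, and suppose that $K=K(X)$ is a nonzero subspace of $W$. Then there are $w\in K$ and $X'\succeq0$ with $X\equiv ww^\top+X'$ such that $K'=K(X')$ is a proper subspace of $K$ and
\[
\ell(K)\ \ge\ \ell(K')+\dim K'+1 .
\]
\end{lemma}
\begin{proof}
The form $\sum_eM_e$ is positive definite on $W$, and its inner product with members of $P(X)$ is constant. So $P(X)$ is compact, and hence so is
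\[
\Sigma=\{w: Y\succeq ww^\top\text{ for some }Y\in P(X)\}.
\]
Choose $w\in\Sigma$ of maximum norm, and choose $X'\succeq0$ with $X\equiv ww^\top+X'$. We may assume that the range of $X'$ is $K'=K(X')$. Since $ww^\top+X'\in P(X)$, both $w$ and $K'$ lie in $K$.

We claim that there are no $v\in K'\setminus\{0\}$ and $Z\in\cS(K')$ with $wv^\top+vw^\top\equiv Z$. Otherwise
\[
X\equiv(w+\eps v)(w+\eps v)^\top+\bigl(X'-\eps Z-\eps^2vv^\top\bigr).
\]
The second term is positive semidefinite for small $|\eps|$, because $X'$ is positive definite on $K'$. Then $w+\eps v$ and $w-\eps v$ both lie in $\Sigma$, and one of them is longer than $w$. This proves the claim.

Let $\pi$ be the orthogonal projection of $\cS(K)$ onto $\cM|_K$. Its kernel consists of the operators $Y\equiv0$, so $\pi(\cS(K'))$ has dimension $\ell(K')$. By the claim, the subspace
\[
\mathcal Z=\pi(\cS(K'))+\{\pi(wv^\top+vw^\top):v\in K'\}
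\]
of $\cM|_K$ has dimension $\ell(K')+\dim K'$. As $K\ne0$, this rules out $K'=K$. Lemma~\ref{lem:facial} now gives a nonzero $A\in\cM|_K$ with $K'\subseteq\ker A$. This $A$ is orthogonal to $\mathcal Z$, so $\ell(K)\ge\dim\mathcal Z+1$.
\end{proof}

\subsection{The Logarithmic Bound}
\begin{proof}[Proof of Theorem~\ref{thm:log}]
The lower bound is part of Theorem~\ref{thm:OT}. For the upper bound, put $t=\lambda(G)$, so that $t+1\le n$. We may assume $n\ge2$, and then the asserted bound is at least one. By Lemma~\ref{lem:reduce}, it suffices to fold a tight realization $(H,\sigma,p)$ of a connected induced subgraph $H$. We work with the spaces $W$ and $\cM$ of $(H,\sigma)$. Note that $\lambda(H)\le t$.

Let $X_0=X_p$, so that $K(X_0)\subseteq W$ by Lemma~\ref{lem:tight}. Repeated use of Lemma~\ref{lem:split} gives $X_{j-1}\equiv w_jw_j^\top+X_j$ for $j=1,\dots,s$, with
\[
K(X_0)\supsetneq K(X_1)\supsetneq\dots\supsetneq K(X_s)=0 .
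\]
Then $X_p\equiv\sum_{j=1}^sw_jw_j^\top$. The configuration in $\R^s$ with coordinate vectors $w_1,\dots,w_s$ thus has the same edge lengths as $p$. It remains to bound $s$, and we may assume $s>t$.

Write $m_j=\dim K(X_j)$ and $\ell_j=\ell(K(X_j))$. We have $m_j\ge s-j$ and $\ell_{j-1}\ge\ell_j+m_j+1$. Summing over the last $t$ steps gives $\ell_{s-t}\ge\binom{t+1}2$. For $0\le j\le s-t$, put
\[
a_j=\frac{\ell_j}{t+1}+\frac t2+1 .
\]
In this range $m_j\ge t$, and $K(X_j)$ is accessible by Lemma~\ref{lem:facial}. So Lemma~\ref{lem:count} gives $a_j\le m_j+1$, and therefore
\[
a_{j-1}\ \ge\ a_j+\frac{m_j+1}{t+1}\ \ge\ \Bigl(1+\frac1{t+1}\Bigr)a_j\qquad(1\le j\le s-t).
\]
Since $a_{s-t}\ge t+1$ and $a_0\le m_0+1\le n$, we obtain
\[
n\ \ge\ (t+1)\Bigl(1+\frac1{t+1}\Bigr)^{s-t}.
\]
The inequality $\ln(1+1/y)\ge1/(y+\frac12)$ for $y>0$ now gives $s\le t+(t+\frac32)\ln\frac n{t+1}$.
\end{proof}

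Hall's theorem affects only the constants. As in~\cite{BFGL}, one can use instead Mader's theorem~\cite{Mader} that a graph of average degree at least $4t>0$ has a $(t+1)$-connected subgraph, together with van der Holst's bound of the connectivity by $\nu$~\cite{H02}. This gives $\ell(K)\le(2t+1)\dim K$ in Lemma~\ref{lem:count}, and then $\rd(G)=O((\lambda+1)\log n)$.

Theorem~\ref{thm:log} also applies to matrix completion. The {\em Gram dimension} $\gd(G)$ of a simple graph is the least $r$ such that every positive semidefinite matrix agrees, on the diagonal and the edges, with a positive semidefinite matrix of rank at most $r$. Let $\nu^=(G)$ be the value of $\nu$ after all edges of $G$ are doubled. Laurent and Varvitsiotis~\cite{LV} proved that $\nu^=(G)\le\gd(G)$.

\begin{corollary}
If $G$ is a simple graph with $n$ vertices and $r=\nu^=(G)$, then $\gd(G)\le r+(r+\frac32)\ln\frac{n+1}{r+1}$.
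\end{corollary}
\begin{proof}
Add a vertex adjacent to all vertices of $G$, and double every edge. The resulting multigraph has realizable dimension $\gd(G)$ by~\cite{LV}, and super stability number $r$ by the coning lemma in~\cite[Section~4.2]{OT}. Apply Theorem~\ref{thm:log}.
\end{proof}

\section{Characterizing Multigraphs with Realizable Dimension at Most Two}\label{sec:plane}
In this section we fold tight tensegrities into the plane. We work with the vector configuration formed by the restricted edge forms, so no case analysis of the graph is needed. Projecting from points of a configuration to study sums of squares is also the idea behind the quadratic persistence of~\cite{BSSV}.

\subsection{Configurations Whose Projections Lie on Conics}
Let $\cU$ be a finite spanning set of a real vector space $Q$. We call $\cU$ {\em conical} if, for every subspace $C$ of codimension three spanned by members of $\cU$, some nonzero quadratic form on $Q/C$ vanishes on the image of $\cU$. This property is unaffected by rescaling the vectors. It passes to spanning subsets, and to images in quotients by subspaces spanned by members of $\cU$.

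We need one result from matroid theory. The matroids $M(K_4)$, $\mathcal W^3$, $Q_6$ and $P_6$ are simple, of rank three, on six elements. Each has no four collinear points, and each has a three-point line whose complement is not collinear.

\begin{theorem}[{see Grande and Sanyal~\cite[Theorem~1.2]{GS}}]\label{thm:matroid}
A matroid with no minor isomorphic to $M(K_4)$, $\mathcal W^3$, $Q_6$ or $P_6$ can be built from uniform matroids by direct sums and $2$-sums. In particular, if it is $3$-connected, then it is uniform.
\end{theorem}

\begin{proposition}\label{prop:conical}
Let $\cU\subseteq Q$ be conical. For every linear map $f:Q\to\R^N$ there is a linear map $g:Q\to\R^2$ with $\|g(u)\|=\|f(u)\|$ for all $u\in\cU$.
\end{proposition}
\begin{proof}
We use induction on $m=\dim Q$. The case $m\le2$ is trivial, so let $m\ge3$. We may assume that $\cU$ contains no zero vector and no two parallel vectors. Call a partition $\cU=\cU_1\cup\cU_2$ a {\em splitting} if the spans $Q_1,Q_2$ of its parts are proper subspaces with $\dim(Q_1\cap Q_2)\le1$.

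Suppose first that there is a splitting. Let $z$ span $Q_1\cap Q_2$, where $z=0$ is allowed, and take a basis of $Q_2$ inside $\cU_2$. If $z=0$, let $C=Q_2$. Otherwise choose a basis vector $b$ with nonzero coefficient in $z$, and let $C$ be the span of the other basis vectors. In both cases $Q=Q_1\oplus C$. The projection onto $Q_1$ along $C$ fixes $\cU_1$, and in the second case it sends $b$ to a nonzero multiple of $z$. So $\cU_1\cup\{z\}$ is conical in $Q_1$, and likewise $\cU_2\cup\{z\}$ is conical in $Q_2$. Induction gives maps $g_i:Q_i\to\R^2$ that preserve the required norms and have $\|g_1(z)\|=\|g_2(z)\|$. After a rotation, $g_1(z)=g_2(z)$, and the two maps extend to a linear map on $Q$.

Suppose now that there is no splitting. Then the matroid of $\cU$ is $3$-connected. It has none of the four minors in Theorem~\ref{thm:matroid}. Indeed, a conic through three collinear points contains their line, and the other three points would then lie on a second line. Hence the matroid is uniform. Take a basis $x_1,\dots,x_m$ in $\cU$, and write the other members as $a_k=\sum_ia_{ki}x_i$. By uniformity, all $a_{ki}$ are nonzero. Any two columns $i,i'$ of the matrix $(a_{ki})$ are linearly independent, since otherwise $\{x_i,x_{i'}\}$ and its complement would form a splitting.

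The rest is a version of Castelnuovo's lemma on rational normal curves. Fix distinct indices $h,i,j$, and take the quotient by the other basis vectors. A quadratic form vanishing at $x_h,x_i,x_j$ has no square terms. So there is $(\alpha,\beta,\gamma)\ne0$ with
\[
\alpha\,a_{ki}a_{kj}+\beta\,a_{kh}a_{kj}+\gamma\,a_{kh}a_{ki}=0\qquad\text{for all }k.
\]
Dividing by $a_{kh}a_{ki}a_{kj}$ shows that any three columns of the matrix $(1/a_{ki})$ are linearly dependent. This matrix therefore has rank at most two, and we can write $1/a_{ki}=\det(\xi_k,\eta_i)$ with $\xi_k,\eta_i\in\R^2$. The $\eta_i$ are pairwise linearly independent, because the columns of $(a_{ki})$ are. Define
\[
c(\xi)=\sum_{i=1}^m\Bigl(\prod_{i'\ne i}\det(\xi,\eta_{i'})\Bigr)x_i\qquad(\xi\in\R^2).
\]
Then $c(\eta_i)$ is a nonzero multiple of $x_i$, and $c(\xi_k)$ is a nonzero multiple of $a_k$. Evaluation at the $\eta_i$ shows that the $m$ coefficients of $c$ form a basis of the binary forms of degree $m-1$.

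The function $\|f(c(\xi))\|^2$ is a nonnegative binary form of degree $2m-2$. It is therefore a sum of two squares of forms of degree $m-1$. These two forms equal $g_1\circ c$ and $g_2\circ c$ for some linear functionals $g_1,g_2$ on $Q$, and $g=(g_1,g_2)$ is the required map.
\end{proof}

\subsection{Folding into the Plane}
We can now prove the conjecture of~\cite[Section~6]{OT}.

\begin{theorem}\label{thm:rd2}
For every multigraph $G$, the conditions $\rd(G)\le2$, $\lambda(G)\le2$, and ``$G$ has no minor in $\cH$'' are equivalent.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:OT}, we need only show that $\lambda(G)\le2$ implies $\rd(G)\le2$. By Lemma~\ref{lem:reduce} and minor monotonicity, it suffices to fold a tight tensegrity $(H,\sigma,p)$, where $H$ is connected and $\lambda(H)\le2$. The subspace $K=K(X_p)$ is accessible and lies in $W$. Let $Q$ be its dual space, which is spanned by $\cU=\{u_e|_K:e\in E(H)\}$.

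We check that $\cU$ is conical. Suppose that some members of $\cU$ span a subspace $C$ of codimension three. Their common kernel $T\subseteq K$ has dimension three and dual space $Q/C$. The sum of their squares exposes $T$ in $K$, so $T$ is accessible. By Lemma~\ref{lem:realize}, $T$ is not full. Thus some nonzero $Z\in\cS(T)$ is orthogonal to every $u_e^2$. Viewed as a quadratic form on $Q/C$, this $Z$ vanishes on the image of $\cU$.

The coordinate vectors $w_1,\dots,w_N$ of $p$ lie in $K$. Apply Proposition~\ref{prop:conical} to $f(u)=(u(w_1),\dots,u(w_N))$. The resulting map has the form $g(u)=(u(v_1),u(v_2))$ with $v_1,v_2\in K$. The planar configuration with coordinate vectors $v_1,v_2$ has the same edge lengths as $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Super stability implies global rigidity~\cite{C82}, so (i) implies (ii). A planar deformation of a three-dimensional tensegrity is not congruent to it, so (ii) implies (iii). By Theorem~\ref{thm:rd2}, both (iii) and (iv) are equivalent to $\lambda(G)\ge3$. In that case (i) holds, as shown at the end of the proof of Theorem~\ref{thm:universal}.
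\end{proof}

We have neither a proof of~\eqref{eq:conj} nor a counterexample when $\lambda\ge3$. Theorem~\ref{thm:log} suggests an intermediate step.

\begin{problem}
Is there an absolute constant $c$ such that $\rd(G)\le c\,\nu(G)$ for every multigraph $G$?
\end{problem}

\end{document}
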